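\documentclass[oneside]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dlog}{dlog}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{setup}[definition]{Setup}
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
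\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\begin{document}
\title[Symplectic resolutions in characteristic $p$]{Lifts and semismallness of symplectic resolutions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the semismallness theorem of Kaledin, Namikawa and Wierzba to symplectic resolutions of rational singularities in characteristic~$p$, provided that the symplectic form is exact, or that $p$ is odd and its class lifts to crystalline cohomology. There is no restriction on the dimension. The proof constructs lifts to characteristic~$0$ with prescribed crystalline period, and chooses the period so that the generic fibre is affine.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{symplectic variety} is a smooth connected variety $X$ with a closed non-degenerate $2$-form $\omega$. A proper morphism $\pi\colon X\to Y$ is \emph{semismall} if $\dim (X\times_YX)=\dim X$, or equivalently if
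\[
\dim\overline{\{y\}}+2\dim\pi^{-1}(y)\leq\dim X\qquad\text{for all }y\in\pi(X).
\]
In characteristic~$0$, every projective birational morphism from a symplectic variety is semismall, by work of Kaledin \cite{Ka00,Ka06}, Namikawa \cite{Na} and Wierzba \cite{Wi}. This makes the direct image of the constant sheaf perverse up to shift, and underlies Springer theory for general symplectic resolutions.

The proofs use Hodge theory to show that fibres are isotropic, and they do not carry over to characteristic~$p$. One can still treat explicit families, such as the Springer resolution, or reduce a given complex resolution modulo all but finitely many primes. We know of no general semismallness theorem at a fixed prime.

The purpose of this paper is to prove one. We do so by lifting $X$ to characteristic~$0$ in such a way that none of its complete curves survives.

\subsection{Statement of Results}
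Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $W=W(k)$.

\subsubsection*{Semismallness}
Our hypothesis on the symplectic form is the following.

\begin{definition}[Crystalline forms]
A closed $2$-form $\omega$ on a smooth variety $X$ is \emph{crystalline} if its class lies in the image of $\rH^2_{\cris}(X/W)\to\rH^2_{\dR}(X/k)$.
\end{definition}

Exact forms are crystalline, and so are all forms which lift to a closed form on a formal lift of $X$ over $W$.

\begin{mainthm}[Semismallness]\label{A}
Let $(X,\omega)$ be a symplectic variety over $k$, and let $\pi\colon X\to Y$ be a projective morphism to a variety. Assume that
\begin{enumerate}
\item $\rR^1\pi_*\cO_X=\rR^2\pi_*\cO_X=0$;
\item \'etale locally on $Y$, the form $\omega$ is crystalline if $p>2$, and exact if $p=2$.
\end{enumerate}
Then $\pi$ is semismall.
\end{mainthm}

For birational $\pi$ in characteristic $0$, condition (1) follows from Grauert--Riemenschneider vanishing. In characteristic $p$ it is a customary hypothesis, see for instance \cite{KT}. It holds if $\pi$ is birational and $Y$ is strongly $F$-regular (Lemma~\ref{lem:Freg}). Condition (2) holds in the following standard situations.

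\begin{corollary}\label{cor:cases}
Let $\pi\colon X\to Y$ be a projective morphism from a symplectic variety, with $\rR^1\pi_*\cO_X=\rR^2\pi_*\cO_X=0$. Then $\pi$ is semismall in each of the following cases:
\begin{enumerate}
\item[(a)] $\omega$ has weight prime to $p$ for some action of $\bG_m$ on $X$;
\item[(b)] $\omega$ is the differential of a global section of $\Omega^1_X/d\cO_X$;
\item[(c)] $p>2$, the variety $X$ is proper, and $\rH^3_{\cris}(X/W)$ is torsion-free.
\end{enumerate}
\end{corollary}

For odd $p$, a section as in (b) is a \emph{restricted structure}, the datum required for the Frobenius-constant quantisation of Bezrukavnikov--Kaledin \cite{BK,BKTV}.

\begin{remark}
We do not prove semismallness without (1) and (2), and (2) is not automatic. Near the origin of $\bA^4$, the form
\[
dx_1\wedge dx_2+dx_3\wedge dx_4+x_1^p(x_2x_3)^{p-1}dx_2\wedge dx_3
\]
is symplectic. Its Bockstein is the class of $(x_1x_2x_3)^{p-1}dx_1\wedge dx_2\wedge dx_3$, which is non-zero by the Cartier isomorphism. We do not know whether (2) can be dropped from Theorem~\ref{A}.
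\end{remark}

\subsubsection*{Lifts with prescribed period}
The remaining theorems concern symplectic varieties $(X,\omega)$ such that
\begin{equation}\tag{$*$}\label{star}
X\text{ is projective over an affine variety, and }\ \rH^1(X,\cO_X)=\rH^2(X,\cO_X)=0.
\end{equation}
Let $\Lambda$ be a complete Noetherian local $W$-algebra with residue field $\kappa\supset k$. A \emph{symplectic lift} over $\Lambda$ is a smooth formal $\Lambda$-scheme $\fX$ lifting $X_\kappa$, together with a closed relative $2$-form $\widetilde\omega$ lifting $\omega$. For $\Lambda=W$, its \emph{period} is the class of $\widetilde\omega$ in $\rH^2_{\dR}(\fX/W)\cong\rH^2_{\cris}(X/W)$.

\begin{mainthm}[Periods]\label{B}
Let $(X,\omega)$ satisfy \eqref{star}. If $p=2$, assume that $\omega$ is exact. Then every class in $\rH^2_{\cris}(X/W)$ which reduces to $[\omega]$ is the period of a symplectic lift over $W$.
\end{mainthm}

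Thus for odd $p$, the pair $(X,\omega)$ lifts to $W$ if and only if $\omega$ is crystalline.

In characteristic $0$, symplectic deformations are described by the period map of Kaledin--Verbitsky \cite{KV}. For proper varieties in characteristic $p$, Brantner--Taelman \cite{BT} detect obstructions by crystalline periods, and Zou \cite{Zou} adapts this to symplectic forms. Their main criteria assume Hodge--de Rham degeneration and the absence of crystalline torsion in suitable degrees. Both typically fail under \eqref{star}, already for affine space.

\subsubsection*{Twistor lifts}
A suitable period yields a mixed characteristic version of Kaledin's twistor deformation \cite{Ka00}.

\begin{mainthm}[Twistor lifts]\label{C}
Let $(X,\omega)$ satisfy \eqref{star}. Assume that $\omega$ is crystalline, and exact if $p=2$. Then there is a symplectic lift $\fX$ over a complete discrete valuation ring $\Lambda$ with uniformiser $p$ such that, for $R=\rH^0(\fX,\cO_\fX)$:
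\begin{enumerate}
\item $\fX$ is the $p$-adic completion of a projective $R$-scheme $\cX$;
\item the morphism $\cX[1/p]\to\Spec R[1/p]$ is finite.
\end{enumerate}
If $\omega$ is exact, one can take $\Lambda=W$. In general, one can take $\Lambda$ with residue field $k(t)$.
\end{mainthm}

\subsubsection*{Conical resolutions}
We call $(X,\omega)$ \emph{conical of weight $w>0$} if $\bG_m$ acts on $X$, the form $\omega$ has weight $w$, and $\rH^0(X,\cO_X)$ is non-negatively graded with degree zero part $k$. In this case there are algebraic lifts.

\begin{mainthm}[Algebraisation]\label{D}
Let $(X,\omega)$ be conical of weight $w$ and satisfy \eqref{star}, with $\omega$ exact. Let $L_1,\dots,L_r$ be line bundles on $X$, and give $t_1,\dots,t_r$ weight $w$.

Then $(X,\omega)$ is the fibre at $p=t_1=\dots=t_r=0$ of a smooth $\bG_m$-scheme over $W[t_1,\dots,t_r]$, projective over an affine scheme, with a relative symplectic form of weight $w$. On the formal completion along $X$ the $L_a$ extend, and the class of the form is $\sum_a t_ac_1(L_a)$.
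\end{mainthm}

In particular, $X$ is the reduction of a conical symplectic variety in characteristic~$0$. Bai and Lee \cite[\S2.1.2]{BL} note the lack of a general deformation theory for conical symplectic resolutions in characteristic $p$. Theorem~\ref{D} supplies the expected family over the span of the Chern classes. We do not claim that it is universal.

\subsection{Outline of proofs}

\subsubsection*{Background in characteristic $0$}
The form $\omega$ identifies symplectic vector fields with closed $1$-forms. Once the class of the deformed form is fixed, only Hamiltonian functions remain, and the obstructions lie in $\rH^2(X,\cO_X)$. This is the mechanism of \cite{KV}. If the class moves in an ample direction, then no complete curve can follow the deformation, because a $2$-form restricts to zero on a curve. This is the argument for twistor deformations in \cite{Ka00}.

\subsubsection*{Mixed characteristic}
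We represent a crystalline class by a \v{C}ech--de Rham cocycle on the divided power envelope of $X$ in a smooth ambient space. We then construct, modulo successive powers of $p$, an embedded lift on which this cocycle becomes a global $2$-form. As in \cite[\S7.3]{BT}, periods vary linearly across an extension whose kernel has trivial divided powers. This excludes only $W/4\to W/2$, and explains the stronger hypothesis at $p=2$.

\subsubsection*{From twistor lifts to semismallness}
Localise a twistor lift at a point of codimension $c$ in $Y$, over which the fibre has dimension $d$. By purity, the generic fibre has non-zero \'etale cohomology in degree $2d+1$. As it is affine, Gabber's affine Lefschetz theorem gives $2d+1\leq c+1$. This is a form of the perversity of nearby cycles, an argument familiar from Springer theory.

\section{Preliminaries}

In this section and the next two, $(X,\omega)$ satisfies \eqref{star}.

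\subsection{Ambient spaces}

\begin{lemma}\label{lem:ambient}
Let $L_1,\dots,L_r$ be line bundles on $X$. There is a $W$-scheme
\[
P=\bA^e\times\bP^{N_0}\times\dots\times\bP^{N_r}
\]
and a closed immersion $X\hookrightarrow P$ such that
\begin{enumerate}
\item $\rH^1(X,T_P|_X)=0$;
\item the pullback $L$ of $\cO_{\bP^{N_0}}(1)$ is ample, and $\rH^1(X,L^j)=0$ for all $j\geq0$;
\item each $L_a$ is the restriction of a line bundle on $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Embed $\Spec\rH^0(X,\cO_X)$ in $\bA^e$. Let $L$ be a large power of an ample bundle. Then $L$ and the $L\otimes L_a$ are very ample relative to $\bA^e$, and their positive powers have no $\rH^1$. Use them to map $X$ to the projective factors. Statement (1) follows from the Euler sequence and \eqref{star}.
\end{proof}

Fix such an immersion. Let $(P_i)$ be the standard affine cover of $P$, with a total order on the indices, and put $U_i=P_i\cap X$. All \v{C}ech cochains are ordered cochains for this cover, with differential $\delta$.

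\begin{setup}\label{setup}
Let $(\Lambda,\fm)$ be a complete Noetherian local $W$-algebra with residue field $\kappa\supset k$, and put $\Lambda_m=\Lambda/\fm^m$. To each intersection of the $P_i$ we attach a differential graded algebra $A^\bullet$ in one of two ways:
\begin{enumerate}
\item[(I)] $A^\bullet$ is the $\fm$-adic completion of the de Rham complex of $P_\Lambda/\Lambda$;
\item[(II)] $\Lambda$ is a discrete valuation ring with uniformiser $p$, and $A^\bullet$ is the $p$-adic completion of $\cO_D\otimes\Omega^\bullet_{P_\Lambda/\Lambda}$. Here $D$ is the divided power envelope of $X_\kappa$ in $P_\Lambda$, compatible with the divided powers on $(p)$.
\end{enumerate}
Write $B^\bullet=\Omega^\bullet_{X_\kappa/\kappa}$, and let $\rho\colon A^\bullet\to B^\bullet$ be the restriction map. It is surjective on each intersection.
\end{setup}

Let $T$ be a smooth lift over $\Lambda_m$ of an open subset of $X_\kappa$, and let $f\colon T\to P_\Lambda$ lift the inclusion. Then $f$ induces $f^*\colon A^\bullet\to\Omega^\bullet_{T/\Lambda_m}$. In case (II), this uses the canonical divided powers on $p\cO_T$.

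\subsection{Cocycles}

\begin{notation}
A \emph{cocycle} is a triple $z=(\eta_i,\alpha_{ij},h_{ijk})$ of \v{C}ech cochains with values in $A^2$, $A^1$ and $A^0$, such that
\begin{equation}\label{eq:cocycle}
d\eta=0,\qquad\delta\eta=d\alpha,\qquad\delta\alpha=dh,\qquad\delta h=0.
\end{equation}
The \emph{coboundary} of a pair $(\theta_i,g_{ij})$ with values in $A^1$ and $A^0$ is
\[
\partial(\theta,g)=(d\theta,\ \delta\theta+dg,\ \delta g).
\]
Up to the signs of $h$ and $g$, these are the cocycles and coboundaries of degree $2$ in the total \v{C}ech complex. We use the same notation for other de Rham complexes. A cocycle $z$ is \emph{normalised} if $\rho(z)=(\omega,0,0)$.
\end{notation}

For a line bundle on $P$ with transition functions $e_{ij}$, the cocycle $(0,\dlog e_{ij},0)$ represents the first Chern class; this fixes our sign convention.

We define $\rH^*_{\cris}(X/W)$ as the cohomology of the derived limit of the complexes $\rR\Gamma_{\cris}(X/W_m)$. By \cite[Theorem 7.1]{BO}, in case (II) with $\Lambda=W$ the group $\rH^2_{\cris}(X/W)$ is the group of cocycles modulo coboundaries. The map $\rho$ induces the reduction to $\rH^2_{\dR}(X/k)$, whose kernel is $p\rH^2_{\cris}(X/W)$. For a formal lift $f\colon\fX\to P$ of the immersion, $f^*$ induces the comparison isomorphism with $\rH^2_{\dR}(\fX/W)$.

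\subsection{The Cartan formula}
Fix $m\geq1$ and put $I=\fm^m/\fm^{m+1}$. Let $f\colon T\to P_\Lambda$ be as above, with $T$ smooth over $\Lambda_{m+1}$. We identify $I\Omega^\bullet_T$ with $I\otimes_\kappa B^\bullet$.

A section $v$ of $I\otimes T_P|_{X_\kappa}$ defines another morphism $f+v$, given on functions by $x\mapsto f^*x+v(x)$. It also defines an odd derivation along $\rho$,
\[
\iota_v\colon A^q\longrightarrow\Omega^q_P|_{X_\kappa}\longrightarrow I\otimes\Omega^{q-1}_P|_{X_\kappa}\longrightarrow I\otimes B^{q-1},
\]
where the middle arrow is contraction. If $v$ is tangent to $X_\kappa$, then $\iota_v\beta=\iota_v\rho(\beta)$.

\begin{lemma}\label{lem:cartan}
For every section $\beta$ of $A^\bullet$, we have
\begin{equation}\label{eq:cartan}
(f+v)^*\beta-f^*\beta=d\iota_v\beta+\iota_vd\beta,
\end{equation}
except possibly in case \textup{(II)} with $p^m=2$. In that case, \eqref{eq:cartan} holds for $\beta\in\Omega^\bullet_{P_\Lambda}+2A^\bullet$.
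\end{lemma}

\begin{proof}
Both sides are derivations $A^\bullet\to I\otimes B^\bullet$ along $\rho$ which commute with $d$ and kill $\fm A^\bullet$. They agree on functions on $P_\Lambda$, and hence on $\Omega^\bullet_{P_\Lambda}+\fm A^\bullet$. This settles case (I) and the last assertion.

In case (II), it remains to check $\beta=x^{[j]}$ with $x$ in the ideal of $X_\kappa$ and $j\geq2$. The right side is $\rho(x^{[j-1]})v(x)=0$. Writing $v(x)=p^my$, the left side is
\[
\sum_{i=1}^j(f^*x)^{[j-i]}\,\frac{p^{mi}}{i!}\,y^i .
\]
The term $i=1$ vanishes since $(f^*x)^{[j-1]}\in p\cO_T$. For $i\geq2$ and $p^m>2$, the valuation of $p^{mi}/i!$ is at least $mi-\frac{i-1}{p-1}>m$, so the other terms vanish too.
\end{proof}

\section{Lifts with prescribed period}

In this section, we show that a normalised cocycle becomes a global $2$-form on a suitable lift, and we deduce Theorem~\ref{B}.

\subsection{The lifting theorem}

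\begin{theorem}\label{thm:lift}
In Setup~\ref{setup}, let $z$ be a normalised cocycle. In case \textup{(II)} with $p=2$, assume that its components lie in $\Omega^\bullet_{P_\Lambda}+2A^\bullet$. Then there is a symplectic lift $(\fX,\widetilde\omega)$ over $\Lambda$ and a lift $f\colon\fX\to P_\Lambda$ of the immersion such that $f^*z-(\widetilde\omega,0,0)$ is a coboundary.
\end{theorem}

\begin{proof}
We construct compatible smooth lifts $X_m$ over $\Lambda_m$, compatible morphisms $f_m\colon X_m\to P_\Lambda$, and normalised cocycles $z_m$ such that
\begin{enumerate}
\item the last two components of $f_m^*z_m$ vanish;
\item $z_{m+1}-z_m$ is the coboundary of a pair with values in $\fm^mA^\bullet$.
\end{enumerate}
We start from $X_1=X_\kappa$ and $z_1=z$. Suppose that $X_m$, $f_m$ and $z_m=(\eta,\alpha,h)$ are given. To lighten the notation, we omit the factor $I\otimes-$ from the coefficients of cochains.

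\smallskip\noindent\emph{Step 1: local lifts.}
Choose smooth lifts $T_i$ of $X_m|_{U_i}$ over $\Lambda_{m+1}$, and extensions $F_i\colon T_i\to P_\Lambda$ of $f_m$. For $i<j$, choose isomorphisms $\varphi_{ij}\colon T_i\to T_j$ over $U_i\cap U_j$ which reduce to the identity of $X_m$. Then
\[
F_j\circ\varphi_{ij}=F_i+v_{ij}
\]
for a $1$-cochain $v$ with values in $T_P|_{X_\kappa}$. The automorphism $\varphi_{ik}^{-1}\varphi_{jk}\varphi_{ij}$ is given by a vector field on $X_\kappa$, whose image in $T_P|_{X_\kappa}$ is $(\delta v)_{ijk}$. So $\delta v$ is tangent to $X_\kappa$, and the $\varphi_{ij}$ are gluing data if and only if $\delta v=0$.

By (1), the expressions
\[
a_{ij}=F_i^*\alpha_{ij},\qquad b_{ijk}=F_i^*h_{ijk}
\]
define cochains with values in $B^1$ and $B^0$.

\smallskip\noindent\emph{Step 2: two identities.}
Let $\cup$ be the cup product formed with contraction, so that for instance $(v\cup\alpha)_{ijk}=\iota_{v_{ij}}\alpha_{jk}$. Pull back the relations $\delta h=0$ and $\delta\alpha=dh$ along $F_i$, where $i$ is the smallest index. Exactly one term of each coboundary does not involve $i$. Rewriting that term by Lemma~\ref{lem:cartan} and using \eqref{eq:cocycle}, we find
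\[
\delta b=v\cup\delta\alpha,\qquad\delta a=db+d(v\cup\alpha)+v\cup\delta\eta .
\]
For $p^m=2$, the lemma applies by our assumption on $z_1$.

Since $\delta v$ is tangent to $X_\kappa$ and $z_m$ is normalised, we have $\delta v\cup\alpha=0$ and $\delta v\cup\eta=\iota_{\delta v}\omega$. The Leibniz rule $\delta(v\cup x)=\delta v\cup x-v\cup\delta x$ now gives
\begin{equation}\label{eq:two}
\delta(b+v\cup\alpha)=0,\qquad\delta(a+v\cup\eta)=d(b+v\cup\alpha)+\iota_{\delta v}\omega .
\end{equation}

\smallskip\noindent\emph{Step 3: gluing the lifts.}
As $\rH^2(X_\kappa,\cO)=0$, we can write $b+v\cup\alpha=\delta g$. As $\omega$ is non-degenerate, there is a unique $1$-cochain $u$ of vector fields on $X_\kappa$ with
\[
\iota_u\omega=a+v\cup\eta-dg .
\]
By \eqref{eq:two}, we have $\delta u=\delta v$. Precompose $\varphi_{ij}$ with the automorphism given by $-u_{ij}$. This replaces $v$ by $v-u$, and does not change $a$, $b$ or $v\cup\alpha$. After this modification,
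\begin{equation}\label{eq:three}
\delta v=0,\qquad a=dg-v\cup\eta,\qquad b=\delta g-v\cup\alpha .
\end{equation}
In particular, the $T_i$ glue to a smooth lift $X_{m+1}$.

\smallskip\noindent\emph{Step 4: gluing the morphisms.}
By Lemma~\ref{lem:ambient}(1), we have $v=\delta s$ for a $0$-cochain $s$. The morphisms $F_i-s_i$ glue to $f_{m+1}\colon X_{m+1}\to P_\Lambda$. Lemma~\ref{lem:cartan} and \eqref{eq:three} give
\begin{align*}
f_{m+1}^*\alpha&=a-d(s\cup\alpha)-s\cup\delta\eta=d(g-s\cup\alpha)-\delta(s\cup\eta),\\
f_{m+1}^*h&=b-s\cup\delta\alpha=\delta(g-s\cup\alpha).
\end{align*}
These are the last two components of $\partial(-s\cup\eta,\ g-s\cup\alpha)$. Lift this pair along the surjection $\fm^mA^\bullet\to I\otimes B^\bullet$, and subtract the coboundary of the lift from $z_m$. The resulting cocycle $z_{m+1}$ satisfies (1) and (2), which completes the induction.

\smallskip
By (1) and \eqref{eq:cocycle}, the first component of $f_m^*z_m$ is a global closed form $\omega_m$ on $X_m$. By (2), these forms are compatible, and the $z_m$ converge to a cocycle which differs from $z$ by a coboundary. Passing to the limit gives $\fX$, $\widetilde\omega$ and $f$.
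\end{proof}

\subsection{Realising crystalline classes}

\begin{notation}\label{not:exact}
If $\omega=d\theta$, choose lifts $\widetilde\theta_i\in\Omega^1_P(P_i)$ of $\theta|_{U_i}$, and put $z_\theta=\partial(\widetilde\theta,0)$. This coboundary is normalised and involves no divided powers.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{B}]
We use case (II) with $\Lambda=W$. Let $c$ reduce to $[\omega]$.

If $p>2$, choose a cocycle representing $c$. Its image under $\rho$ differs from $(\omega,0,0)$ by a coboundary. As $\rho$ is surjective, we can subtract a coboundary to obtain a normalised representative $z$.

If $p=2$, then $[\omega]=0$, so $c=2[z']$ for some cocycle $z'$. We take $z=z_\theta+2z'$.

In both cases, Theorem~\ref{thm:lift} applies to $z$ and gives a lift with period $c$.
\end{proof}

\section{Twistor lifts}

\subsection{Algebraisation over the ring of functions}

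\begin{lemma}\label{lem:alg}
In case \textup{(II)}, let $\fX\to P_\Lambda$ be a formal lift of the immersion, with $\fX$ smooth over $\Lambda$, and put $R=\rH^0(\fX,\cO_\fX)$. Then $R$ is a flat, topologically finitely generated $\Lambda$-algebra with $R/p=\rH^0(X_\kappa,\cO)$. Moreover, $\fX$ is the completion of a projective $R$-scheme $\cX$ which is flat over $\Lambda$, and the pullback of $\cO_{\bP^{N_0}}(1)$ comes from an ample bundle on $\cX$.
\end{lemma}

\begin{proof}
Let $X_m$ be the reduction of $\fX$ modulo $p^m$. By d\'evissage, $\rH^1(X_m,\cO)=0$. Hence $R$ is $p$-complete and $p$-torsion-free, with $R/p^m=\rH^0(X_m,\cO)$. It is topologically finitely generated because $R/p$ is finitely generated.

The morphisms $X_m\to\Spec R/p^m$ are proper and carry compatible ample bundles, since both properties can be checked for $m=1$. Grothendieck's algebraisation theorem \cite[5.4.5]{EGA} gives $\cX$. The $p$-torsion of $\cO_\cX$ is a coherent sheaf with zero completion, so it vanishes.
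\end{proof}

\subsection{Absence of curves}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\lambda$ be the Chern cocycle of $\cO_{\bP^{N_0}}(1)$. We apply case (II) of Theorem~\ref{thm:lift} to one of the following:
\begin{enumerate}
\item[(i)] if $\omega$ is exact, to $\Lambda=W$ and $z=z_\theta+p\lambda$;
\item[(ii)] otherwise, to the completion $\Lambda$ of $W[t]_{(p)}$ and $z=z_0+pt\lambda$. Here $z_0$ is a normalised cocycle defined over $W$, which exists since $\omega$ is crystalline. Note that $p>2$ in this case.
\end{enumerate}
We obtain $(\fX,\widetilde\omega)$, and Lemma~\ref{lem:alg} gives $\cX\to\Spec R$.

Suppose that $\cX[1/p]$ is not finite over $R[1/p]$. The locus of positive-dimensional fibres is then closed and non-empty, so it contains a closed point. As $R[1/p]$ is an affinoid algebra, the residue field of this point is finite over $\Lambda[1/p]$, and $R$ maps into its ring of integers. Hence there is a finite extension $E$ of $\Lambda[1/p]$, a map $R\to\cO_E$, and a non-constant morphism $C\to\cX\otimes_RE$ from a smooth, projective, geometrically connected curve over $E$.

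By taking the closure of the graph, we extend this morphism to a flat projective $\cO_E$-model of $C$. Let $\fC\to\fX$ be its $p$-adic completion. From now on, differentials are $p$-adically completed. By the theorem on formal functions,
\[
H:=\rH^2\big(\fC,\Omega^\bullet_{\fC/\Lambda}[1/p]\big)\cong\rH^2_{\dR}(C/E).
\]
The image of $\lambda$ in $H$ is the Chern class of an ample bundle on $C$, so it is non-zero. The image of $z$ in $H$ is the class of the pullback of $\widetilde\omega$, which is zero because $C$ is a curve. In case (i) this says that $p\lambda=0$ in $H$, a contradiction.

In case (ii) we have $z_0+pt\lambda=0$ in $H$, and we differentiate this relation. Since $\Omega^1_{\Lambda/W}=\Lambda\,dt$ and the generic fibre of $\fC$ is smooth over $\Lambda[1/p]$, there is an exact sequence
\[
0\to\Omega^{\bullet-1}_{\fC/\Lambda}[1/p]\xrightarrow{\ dt\wedge\ }\Omega^\bullet_{\fC/W}[1/p]\longrightarrow\Omega^\bullet_{\fC/\Lambda}[1/p]\to0 .
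\]
Its connecting map is the Gauss--Manin connection $\nabla\colon H\to H$, which satisfies $\nabla(tx)=x+t\nabla x$.

The composite $\fX\to P_\Lambda\to P$ factors through the divided power envelope of $X$ over $W$. As $\Omega^\bullet_{\fX/W}$ is $p$-torsion-free, it pulls back the cocycles $z_0$ and $\lambda$ to cocycles for $\Omega^\bullet_{\fX/W}$, and hence for $\Omega^\bullet_{\fC/W}$. So $\nabla z_0=\nabla\lambda=0$, and
\[
0=\nabla(z_0+pt\lambda)=p\lambda .
\]
This is again a contradiction.
\end{proof}

\section{Semismallness}

\subsection{Bounding the fibres}
We use two theorems of Gabber. Let $\ell$ be a prime invertible on the schemes in question; cohomology in this subsection is \'etale.

\begin{theorem}[Affine Lefschetz, {\cite[Exp.~XV, \S1]{ILO}}]\label{thm:lefschetz}
Let $S$ be an excellent strictly henselian local ring, $V\subset\Spec S$ an affine open subscheme, and $\mathcal F$ a constructible $\bF_\ell$-sheaf on $V$. Then $\rH^i(V,\mathcal F)=0$ for $i>\dim S$.
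\end{theorem}

\begin{theorem}[Absolute purity, {\cite[Exp.~XVI, \S3]{ILO}}]\label{thm:purity}
Let $Z$ be a regular divisor in a regular Noetherian scheme $M$. Then $\rH^{i+2}_Z(M,\bF_\ell)\cong\rH^i(Z,\bF_\ell(-1))$ for all $i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{A}]
Semismallness can be checked \'etale locally on $Y$, one connected component of the source at a time. It is not affected by composition with a finite morphism. So we may assume that $X$ is as in Theorem~\ref{C} and that $Y=\Spec\rH^0(X,\cO_X)$.

Let $\cX\to\Spec R$ be a twistor lift. Its special fibre is $X_\kappa\to Y_\kappa$, and it suffices to show that this morphism is semismall. Let $y\in Y_\kappa$ be a point, $c$ the dimension of its local ring, and $F$ the geometric fibre over $y$, of dimension $d$. Since $\dim\overline{\{y\}}+c\leq\dim X$, it is enough to prove that $2d\leq c$.

Let $S$ be the completion of the strict henselisation of $R$ at $y$. It is excellent, strictly henselian, flat over $R$, and of dimension $c+1$. Put $M=\cX\otimes_RS$, and let $Z\subset M$ be the Cartier divisor $p=0$.

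The ring $S/p$ is the completed strict henselisation of $\cO_{Y_\kappa,y}$. As $Y_\kappa$ is excellent, the morphism $Z\to X_\kappa$ is regular, so $Z$ is regular. Every closed point of $M$ lies on $Z$ by properness, so $M$ is regular as well.

Fix $\ell\neq p$. By proper base change, $M$ and $Z$ have the same $\bF_\ell$-cohomology as $F$. By Theorem~\ref{thm:purity}, the localisation sequence for $Z\subset M$ therefore contains
\[
\rH^{2d+1}(M[1/p],\bF_\ell)\longrightarrow\rH^{2d}(F,\bF_\ell(-1))\longrightarrow\rH^{2d+2}(F,\bF_\ell).
\]
As $F$ is proper of dimension $d$, the middle group is non-zero and the last group is zero. So the first group is non-zero.

On the other hand, $M[1/p]$ is finite over $\Spec S[1/p]$. Applying Theorem~\ref{thm:lefschetz} to the direct image of $\bF_\ell$ gives $2d+1\leq c+1$.
\end{proof}

\subsection{Checking the hypotheses}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
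We verify condition (2) of Theorem~\ref{A}.

In case (a), let $\xi$ be the vector field generating the action, and $w$ the weight. Then $w\omega=d\iota_\xi\omega$, so $\omega$ is exact.

In case (b), we may assume that $Y$ is affine. Consider the exact sequence of abelian sheaves
\[
0\to\cO_X\xrightarrow{\ x\mapsto x^p\ }\cO_X\to d\cO_X\to0 .
\]
Together with \eqref{star}, it shows that $\rH^1(X,d\cO_X)=0$. So the given section lifts to a global $1$-form, and $\omega$ is exact.

In case (c), the cokernel of $\rH^2_{\cris}(X/W)\to\rH^2_{\dR}(X/k)$ is $\rH^3_{\cris}(X/W)[p]=0$.
\end{proof}

For condition (1), we recall the standard vanishing argument for globally $F$-regular varieties \cite{Sm}.

\begin{lemma}\label{lem:Freg}
Let $\pi\colon X\to Y$ be a projective birational morphism from a symplectic variety to a strongly $F$-regular variety. Then $\rR^i\pi_*\cO_X=0$ for all $i>0$.
\end{lemma}

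\begin{proof}
We may assume that $Y$ is affine. It is normal, so $\pi$ is an isomorphism over an open subset whose complement has codimension at least $2$. The Pfaffian of $\omega$ trivialises the canonical bundle of $X$. By duality for the Frobenius $\mathrm{Fr}$, the linear maps $\mathrm{Fr}^e_*\cO\to\cO$ on $X$ and on $Y$ are therefore both parametrised by $\rH^0(Y,\cO_Y)$. In particular, each such map on $Y$ extends to $X$.

Let $H$ be an ample effective divisor on $X$, and choose a non-zero function $s$ on $Y$ whose divisor on $X$ is at least $H$. By strong $F$-regularity, some map $\mathrm{Fr}^e_*\cO_Y\to\cO_Y$ sends $s$ to $1$. Extending it to $X$, we see that $\cO_X\to\mathrm{Fr}^e_*\cO_X(H)$ splits. In particular, $X$ is Frobenius split. We obtain injections
\[
\rH^i(X,\cO_X)\hookrightarrow\rH^i(X,\cO_X(H))\hookrightarrow\rH^i(X,\cO_X(p^jH)),
\]
and the last group vanishes for $i>0$ and $j$ large.
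\end{proof}

\section{Conical resolutions}

No divided powers occur in the cocycles used in this section, so we can work over a base of higher dimension.

\begin{proof}[Proof of Theorem~\ref{D}]
Line bundles on $X$ admit $\bG_m$-linearisations. Using homogeneous functions and sections in Lemma~\ref{lem:ambient}, we make $X\hookrightarrow P$ equivariant for a diagonal action on $P$. The standard cover is then invariant.

Choose a primitive $\theta$ of $\omega$, and its lifts in Notation~\ref{not:exact}, to be of weight $w$. Let $\lambda_a$ be the Chern cocycle of the extension of $L_a$ to $P$, formed with monomial transition functions. Then
\[
z=z_\theta+\textstyle\sum_at_a\lambda_a
\]
is a normalised cocycle of weight $w$ for case (I) with $\Lambda=W[[t_1,\dots,t_r]]$.

As $\bG_m$ is linearly reductive, the $T_i$, $F_i$ and $\varphi_{ij}$ in the proof of Theorem~\ref{thm:lift} can be chosen equivariant, and all the cochains homogeneous. We obtain a compatible system of equivariant lifts $X_m$ over $\Lambda_m$, with closed forms $\omega_m$ of weight $w$. The class of their limit is $\sum_at_ac_1(L_a)$. It remains to algebraise.

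Write $L$ also for the pullback of $\cO_{\bP^{N_0}}(1)$ to $X_m$. Since $\rH^1(X,L^j)=0$ for $j\geq0$, the graded $\Lambda_m$-modules $\rH^0(X_m,L^j)$ are free and compatible with reduction. Put
\[
S_{j,n}=\varprojlim_m\rH^0(X_m,L^j)_n,\qquad S_j=\bigoplus_nS_{j,n},\qquad S=\bigoplus_{j\geq0}S_j,
\]
where $n$ denotes the weight. For each $j$, the weights of $\rH^0(X,L^j)$ are bounded below and have finite multiplicities. Hence $S_{j,n}$ is finite over $W$, and $S_j$ is a graded free $W[t_1,\dots,t_r]$-module which reduces to $\rH^0(X_m,L^j)$ for every $m$. By Nakayama's lemma and induction on $n$, lifts of finitely many homogeneous generators of $\bigoplus_j\rH^0(X,L^j)$ generate $S$ as an algebra.

The scheme $\cX=\Proj S$, formed for the grading by $j$, is thus flat over $W[t_1,\dots,t_r]$ and projective over $\Spec S_0$, and it reduces to the $X_m$. The ring $S_0$ is non-negatively graded with degree zero part $W$. So every non-empty closed invariant subset of $\Spec S_0$ contains the vertex of the special fibre. By properness, every non-empty closed invariant subset of $\cX$ meets $X$. Applying this to the non-smooth locus shows that $\cX$ is smooth over $W[t_1,\dots,t_r]$.

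Finally, for each $q$ the relative $q$-forms of weight $w$ on $\cX$ form a finite $W$-module. The theorem on formal functions identifies it with $\varprojlim_m\rH^0(X_m,\Omega^q)_w$. So the $\omega_m$ come from a closed form of weight $w$ on $\cX$. Its degeneracy locus is closed, invariant and disjoint from $X$, and is therefore empty.
\end{proof}

\end{document}
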